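\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title[Stochastic Volterra equations with jumps and singular kernels]{Sharp conditions for strong solutions of stochastic Volterra equations with jumps and singular kernels}
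\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study scalar stochastic Volterra equations with jumps whose kernel may explode at the origin. For non-negativity preserving kernels of order $t^{a-1}$ and jumps of index $\alpha$, we prove strong existence and pathwise uniqueness when the diffusion coefficient is $\frac1{2a}$-H\"older and the jump coefficient is non-decreasing and $\frac{\alpha-1}{\alpha a}$-H\"older. Neither exponent can be lowered. Without jumps, this is the endpoint of the Mytnik--Salisbury theorem, which was conjectured by Huber. For the Volterra Cox--Ingersoll--Ross equation and its alpha-stable extension, we give an integral test that is necessary and sufficient for pathwise uniqueness among completely monotone kernels satisfying a reverse H\"older inequality.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about strong solutions of the scalar convolution equation
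\begin{equation}\label{eq:SVE}
X_t=X_0+\int_0^tK(t-s)\Bigl(\mu(X_s)\,\ud s+\sigma(X_s)\,\ud B_s+\int_U\eta(X_s,u)\,\tN(\ud s,\ud u)\Bigr),
\end{equation}
in which $B$ is a Brownian motion, $\tN$ is a compensated Poisson random measure and $X$ is predictable. The guiding example is the \emph{Volterra alpha-stable Cox--Ingersoll--Ross equation}
\begin{equation}\label{eq:CIR}
X_t=X_0+\int_0^tK(t-s)\Bigl((\mu_0-\kappa X_s)\,\ud s+\sigma_0X_s^{1/2}\,\ud B_s+\eta_0X_s^{1/\alpha}\,\ud L_s\Bigr),
\end{equation}
with $L$ a centred $\alpha$-stable process without negative jumps, $1<\alpha<2$. It contains the variance of the rough Heston model \cite{EER19} ($\eta_0=0$ and $K(t)=t^{a-1}/\Gamma(a)$) and the alpha-CIR process \cite{FL10,JMS17} ($K\equiv1$).

For equations without jumps, the exponent $1/2$ of Yamada and Watanabe \cite{YW71} remains sufficient for pathwise uniqueness when the kernel is smooth \cite{MS15,AJEE19,PS23}. For the fractional kernel with $1/2<a<1$, Mytnik and Salisbury \cite{MS15} proved pathwise uniqueness when $\sigma$ is $\gamma$-H\"older with $\gamma>\frac1{2a}$, and Pr\"omel and Scheffels \cite{PS22} added a state-dependent drift. Very recently, Huber \cite{Hub26a} and Neuman \cite{Neu26} showed that pathwise uniqueness fails for the rough Heston variance. Xiong and Zheng \cite{XZ26} and Huber \cite{Hub26b} then showed that the threshold $\frac1{2a}$ cannot be lowered. Both papers leave the case $\gamma=\frac1{2a}$ open, and uniqueness there is conjectured in \cite[Section 1.3]{Hub26b}. The latter paper also gives a sufficient condition for non-uniqueness for more general kernels with a power-like singularity.

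With jumps, the case $K\equiv1$ is treated by Fu and Li \cite{FL10} and Li and Mytnik \cite{LM11}. For singular kernels, weak solutions with square integrable jumps are constructed in \cite{AJCLP21,BLP24}. Our starting point is the theorem of Alfonsi and Szulda \cite[Theorem 2.7]{AS24}. Under growth and boundary conditions, it provides a pathwise unique non-negative strong solution when $\mu$ is locally Lipschitz, $\sigma$ and $\eta$ are locally $1/2$-H\"older, $\eta$ is non-decreasing, and $K\in C^2(\R_+)$ is non-increasing and preserves non-negativity. The case of kernels that explode at zero is raised in \cite[Remark 2.8]{AS24}.

Our aim is to determine how far this theorem extends. The first main result (Theorem~\ref{thm:holder}) covers kernels with $K(t)\le Ct^{a-1}$, with no smoothness assumption, and jumps of index $\alpha\in(1,2]$. It gives strong existence and pathwise uniqueness for the H\"older exponents
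\[
\gamma=\frac1{2a}\quad\text{for }\sigma,\qquad\qquad\beta=\frac{\alpha-1}{\alpha a}\quad\text{for }\eta .
\]
This contains the theorem of \cite{AS24} (Corollary~\ref{cor:bounded}) and proves Huber's conjecture. Both exponents are optimal (Theorem~\ref{thm:power}); for $\gamma$ this is the result of \cite{XZ26,Hub26b}. The second main result (Theorem~\ref{thm:test}) keeps the exponents $1/2$ and $1/\alpha$ of \eqref{eq:CIR} and gives an integral test on the kernel. The test is also necessary (Theorem~\ref{thm:CIR}). For example, when $\sigma_0>0$ and $K(t)=\log^c(1+1/t)$, Equation~\eqref{eq:CIR} is pathwise unique exactly for $c\le1$. When $\sigma_0=0$ and $K$ is fractional, it is pathwise unique exactly for $a\ge\alpha-1$.

The proofs do not use Yamada--Watanabe functions. For Theorem~\ref{thm:holder}, we regard the equation for the difference of two solutions as linear, except when this difference is very small. Linear equations preserve non-negativity, so they obey an $L^1$ bound that does not depend on the size of the noise. This idea is the core of the linear comparison method of Li, Xiong and Yang \cite{LXY26} for the stochastic heat equation with exponent $3/4$. We implement it with resolvents, and we treat the large jumps as a source term. For Theorem~\ref{thm:test}, we apply It\^o's formula to $\log\cosh$ along the Riccati--Volterra equation of \cite{EER19,AJLP19} and let the initial datum of that equation tend to infinity. The same limit governs the atom at zero of the rough square-root process \cite{FGW26}. For non-uniqueness, we replace the drift by small immigrants, as in \cite{BMP10,Che15}. Following \cite{Hub26a,Hub26b}, we compare the solution with lone immigrants driven by the same noise and show that uniqueness would make a conditional mean too large. As in \cite{XZ26}, we measure mass with the resolvent of the first kind. The new point is that everything reduces to the mean of one stopping time, which can be estimated sharply.

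Section~\ref{sec:main} states the main results. Pathwise uniqueness is proved in Section~\ref{sec:uniq} and strong existence in Section~\ref{sec:exist}. Section~\ref{sec:levy} treats L\'evy-driven equations and proves optimality. Appendix~\ref{app:aux} collects facts on kernels and Lipschitz equations, and Appendix~\ref{app:ric} studies the Riccati--Volterra equation.

\section{Assumptions and main results}\label{sec:main}
We work on a filtered space $(\Omega,\cF,(\cF_t),\PP)$ with the usual conditions. It carries an $(\cF_t)$-Brownian motion $B$ and an independent $(\cF_t)$-Poisson random measure $N$ on $\R_+\times U$ with intensity $\ud t\,\pi(\ud u)$, where $U$ is Polish and $\pi$ is $\sigma$-finite. Convolution on $\R_+$ is denoted by $*$. For a function or measure $G$, we write $\widehat G$ for its Laplace transform and $\overline G(t)$ for its integral over $[0,t]$. The constant $C$ may change from line to line.

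\begin{ass}\label{ass:coef}
The function $\eta$ is Borel and non-decreasing in $x$. There are $\gamma,\beta\in(0,1]$, $\alpha\in(1,2]$ and a Borel function $f\ge|\eta(0,\cdot)|$ on $U$ such that, for all $x,y\in\R$ and $d=|x-y|$,
\[
|\mu(x)-\mu(y)|\le C_\mu d,\quad|\sigma(x)-\sigma(y)|\le C(d^\gamma+d),\quad|\eta(x,u)-\eta(y,u)|\le(d^\beta+d)f(u),
\]
and
\begin{equation}\label{eq:index}
\int_U(xf)\wedge(xf)^2\,\ud\pi\le Cx^\alpha,\qquad x\ge1.
\end{equation}
\end{ass}
For $\alpha=2$, \eqref{eq:index} is the condition $\int f\wedge f^2\,\ud\pi<\infty$ of \cite{LM11,AS24}. For $\alpha<2$, it holds when $\pi$ is the $\alpha$-stable L\'evy measure on $\R_+$ and $f(u)=Cu$. The \emph{index of the noise} is
\[
p:=2\ \text{ if }\sigma\not\equiv0,\qquad p:=\alpha\ \text{ if }\sigma\equiv0 .
\]

\begin{ass}\label{ass:bdry}
We have $\mu(0)\ge0$, $\sigma(0)=0$ and $\eta(0,\cdot)=0$.
\end{ass}

\begin{ass}\label{ass:kernel}
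The kernel $K:(0,\infty)\to\R_+$ is non-increasing and belongs to $L^q_\loc(\R_+)$, where $q=2$ if $p=2$ and $q\in(p,2]$ otherwise. There is a locally finite measure
\[
R(\ud t)=\ell_0\,\delta_0(\ud t)+\ell(t)\,\ud t,\qquad \ell_0\ge0,\quad\ell\ge0\text{ non-increasing},
\]
such that $K*R=1$.
\end{ass}
The measure $R$ is the resolvent of the first kind. It has this form for the kernels of \cite{AS24}, by \cite[Theorem 2.17]{Alf25}. It also has this form for every non-zero, locally integrable, completely monotone kernel, and then $\ell$ is completely monotone \cite[Theorem 5.5.4]{GLS90}. Since $K$ is non-increasing and $\overline K*R(t)=t$, we have
\begin{equation}\label{eq:KR}
K(t)\le1/\overline R(t)\le\overline K(t)/t .
\end{equation}

If $K$ is unbounded, each jump creates a singularity of the path. Therefore, as in \cite{AJCLP21}, a \emph{solution} is a predictable process $X$ with paths in $L^q_\loc$ such that $X=X_0+K*\ud H(X)$ holds $\PP\otimes\ud t$-a.e., where
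\[
H_t(X):=\int_0^t\Bigl(\mu(X_s)\,\ud s+\sigma(X_s)\,\ud B_s+\int_U\eta(X_s,u)\,\tN(\ud s,\ud u)\Bigr).
\]
The convolution is discussed in Appendix~\ref{app:aux}. The left limits of a c\`adl\`ag solution in the sense of \cite{AS24} form a solution in this sense. \emph{Pathwise uniqueness} means that, on any filtered space, two solutions with the same $X_0$ and the same noise agree $\PP\otimes\ud t$-a.e. We call \eqref{eq:SVE} \emph{well posed} if, for every $X_0\in\R$, pathwise uniqueness holds and there is a solution adapted to the augmented filtration of $(B,N)$, and if this solution is non-negative whenever $X_0\ge0$ and Assumption~\ref{ass:bdry} holds.

The next three statements are proved at the end of Section~\ref{sec:exist}.

\begin{thm}\label{thm:holder}
Let $1-1/p<a\le1$. Let Assumption~\ref{ass:kernel} hold with $K(t)\le Ct^{a-1}$ on $(0,1]$. Let Assumption~\ref{ass:coef} hold with $\beta=\frac{\alpha-1}{\alpha a}$ and, unless $\sigma\equiv0$, with $\gamma=\frac1{2a}$. Then \eqref{eq:SVE} is well posed.
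\end{thm}

Larger exponents are included, since Assumption~\ref{ass:coef} becomes stronger as they increase. For the second theorem, define
\begin{equation}\label{eq:I}
\cI_p(K):=\int_0^1\Bigl[\Bigl(\frac{\overline R(t)}t\Bigr)^{\frac1{p-1}}+\Bigl(\frac{\ell(t)}t\Bigr)^{\frac1p}\Bigr]\ud t\in(0,\infty].
\end{equation}
We will use the reverse H\"older inequality
\begin{equation}\label{eq:RH}
\int_0^tK(s)^p\,\ud s\le C\,t\,K(t)^p,\qquad0<t\le1 .
\end{equation}
By Karamata's theorem, it holds for completely monotone kernels that vary regularly at zero with index greater than $-1/p$.

\begin{thm}\label{thm:test}
Let Assumptions~\ref{ass:coef} and~\ref{ass:kernel} hold, with
\begin{equation}\label{eq:affine}
|\sigma(x)-\sigma(y)|\le C|x-y|^{1/2},\qquad|\eta(x,u)-\eta(y,u)|\le|x-y|^{1/\alpha}f(u).
\end{equation}
If $K$ is completely monotone, satisfies \eqref{eq:RH} and has $\cI_p(K)=\infty$, then \eqref{eq:SVE} is well posed.
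\end{thm}

For bounded kernels, local assumptions suffice.

\begin{cor}\label{cor:bounded}
Let $K$ be continuous on $\R_+$, let Assumptions~\ref{ass:bdry} and~\ref{ass:kernel} hold, and let $\mu(x)\le C(1+x)$ on $\R_+$. Suppose that Assumption~\ref{ass:coef} holds on each interval $[-m,m]$ with $\gamma=1/2$ and $\beta=1-1/\alpha$, the constants and $f$ depending on $m$. Then, for $X_0\ge0$, there is a pathwise unique c\`adl\`ag solution, and it is non-negative.
\end{cor}

For $\alpha=2$, this is \cite[Theorem 2.7]{AS24} without the differentiability of $K$ and without the growth conditions on $\sigma$ and $\eta$.

\begin{rem}
Two questions are not settled here. We do not know the exact test for kernels that violate \eqref{eq:RH}. For exponents other than those of \eqref{eq:affine}, we do not determine which logarithmic corrections of $t^{a-1}$ are allowed; large ones destroy uniqueness \cite[Corollary 10.7]{Hub26b}.
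\end{rem}

\section{Pathwise uniqueness}\label{sec:uniq}
For $r\ge1$ and $\varrho\ge1$ we use the norms
\[
\|Y\|_\varrho:=\Bigl(\E\int_0^\infty e^{-rt}|Y_t|^\varrho\,\ud t\Bigr)^{1/\varrho},
\]
which increase with $\varrho$. Taking $x=1/\eps$ in \eqref{eq:index}, and summing over dyadic levels of $f$ when $q<2$, we get
\begin{equation}\label{eq:f}
\int_{\{f>\eps\}}f\,\ud\pi\le C\eps^{1-\alpha},\qquad\int_{\{f\le\eps\}}f^q\,\ud\pi\le C\eps^{q-\alpha},\qquad0<\eps\le1 .
\end{equation}

Let $X,X'$ be two solutions. Let $H$ be the process $H(X)-H(X')$, stopped when $\int_0^t(1+|X_s-X'_s|^q)\,\ud s$ reaches a given level, and put $Z:=K*\ud H$. Then $Z=X-X'$ up to this time, so it suffices to prove that $Z=0$. We have $\ud H=b\,\ud t+v\,\ud B+\int_Uh\,\ud\tN$, with
\begin{equation}\label{eq:bvh}
|b|\le C_\mu|Z|,\qquad|v|\le C(|Z|^\gamma+|Z|),\qquad|h|\le(|Z|^\beta+|Z|)f,\qquad Zh\ge0 .
\end{equation}
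Moreover $\|Z\|_1<\infty$. This follows from \eqref{eq:BDG}, used with exponent $1$ for the jumps in $\{f>1\}$ and with exponent $q$ for the rest of the noise. In this section we fix $r\ge1$ so that
\begin{equation}\label{eq:r}
1/\widehat K(r)\ge C_\mu+1 .
\end{equation}

\begin{prop}\label{prop:holder}
Under the assumptions of Theorem~\ref{thm:holder}, $Z=0$.
\end{prop}
\begin{proof}
Decreasing $q$ if $p<2$, we may assume that $q(1-a)<1$. Note that $\beta<1$. If $\sigma\equiv0$, the terms involving $\gamma$ below are to be omitted; otherwise $q=2$ and $\gamma<1$. Let $D\ge1$ be a constant to be chosen. For $\delta>0$ with $D\delta^a\le1$, set
\[
\lambda:=\delta^{-a},\qquad z:=D\delta^a,\qquad\eps:=\delta^{1/\alpha},\qquad I:=\ind_{\{0<|Z|\le z\}} .
\]
The kernel $K_\lambda$ of Lemma~\ref{lem:kernel} satisfies $Z=K_\lambda*(\lambda Z\,\ud t+\ud H)$ and
\begin{equation}\label{eq:Klambda}
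\int_0^\infty K_\lambda^q\le\int_0^\delta K^q+\frac{K(\delta)^{q-1}}\lambda\le C\delta^{1-q(1-a)} .
\end{equation}
We decompose $\lambda Z\,\ud t+\ud H=Z\,\ud W+\ud M+\ud V$, where
\begin{gather*}
\ud W:=\frac{\ind_{\{|Z|>z\}}}Z\Bigl(v\,\ud B+\int_{\{f\le\eps\}}h\,\ud\tN\Bigr),\qquad\ud M:=I\Bigl(v\,\ud B+\int_{\{f\le\eps\}}h\,\ud\tN\Bigr),\\
\ud V:=(\lambda Z+b-k)\,\ud t+\int_{\{f>\eps\}}h\,\ud N,\qquad k:=\int_{\{f>\eps\}}h\,\ud\pi .
\end{gather*}
The Brownian and jump integrands of $W$, and those of $M/z$, are bounded by $Cz^{\gamma-1}$ and $2z^{\beta-1}f$ respectively. The jump integrand of $W$ is non-negative. Since $a\gamma=1/2$ and $a\beta=1-1/\alpha$, the powers of $\delta$ cancel in
\[
\delta^{1-q(1-a)}\bigl(z^{2(\gamma-1)}+z^{q(\beta-1)}\eps^{q-\alpha}\bigr)=D^{2(\gamma-1)}+D^{q(\beta-1)},\qquad\lambda^{-1}z^{\beta-1}\eps^{1-\alpha}=D^{\beta-1}.
\]
By \eqref{eq:BDG}, \eqref{eq:f} and \eqref{eq:Klambda}, we can therefore fix $D$, independently of $\delta$, so that for every predictable $Y$,
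\begin{equation}\label{eq:three}
\|K_\lambda*(Y\ud W)\|_q\le\tfrac12\|Y\|_q,\qquad\|K_\lambda*\ud M\|_q\le\tfrac z2\|I\|_q,\qquad|k|\le\lambda|Z|\ind_{\{|Z|>z\}}+\lambda zI .
\end{equation}

By the first two bounds, the equation $\Xi=K_\lambda*(\Xi\,\ud W+\ud M)$ has a solution with $\|\Xi\|_1\le\|\Xi\|_q\le z\|I\|_q$. The process $P:=Z-\Xi$ solves $P=K_\lambda*(\ud V+P\,\ud W)$. Since $h$ has the sign of $Z$, we have $\int_{\{f>\eps\}}|h|\,\ud\pi=|k|$, and the third bound gives
\[
|\lambda Z-k|+|k|\le\lambda|Z|+2\lambda zI .
\]
As $\lambda z=D$, Lemma~\ref{lem:linear}(iii) yields
\[
\bigl(\lambda+1/\widehat K(r)\bigr)\|P\|_1\le\E\int_0^\infty e^{-rt}|\ud V_t|\le(\lambda+C_\mu)\|Z\|_1+2D\|I\|_1 .
\]
We insert $\|P\|_1\ge\|Z\|_1-z\|I\|_q$. The terms $\lambda\|Z\|_1$ cancel, and \eqref{eq:r} leaves
\[
\|Z\|_1\le\bigl(3D+1/\widehat K(r)\bigr)\,\bigl\|\ind_{\{0<|Z|\le z\}}\bigr\|_q .
\]
The right-hand side tends to zero with $\delta$, by dominated convergence.
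\end{proof}

\begin{prop}\label{prop:test}
Under the assumptions of Theorem~\ref{thm:test}, $Z=0$.
\end{prop}
\begin{proof}
By \eqref{eq:index} and \eqref{eq:affine}, there is $c>0$ such that
\begin{equation}\label{eq:activity}
x^2v^2+\int_U|xh|\wedge|xh|^2\,\ud\pi\le cx^p|Z|+c(1+|Z|),\qquad x\ge0 .
\end{equation}
For $\theta>0$, let $\psi\ge0$ be the solution of $\psi+K*g=\theta K$, $g:=c\psi^p$, given by Lemma~\ref{lem:ric}. Then $\theta Z=\psi*\ud H+g*Z$. Hence, for a.e.\ $t$, the semimartingale
\[
Y_s:=\int_0^s\psi(t-w)\,\ud H_w+\int_0^sg(t-w)Z_w\,\ud w,\qquad0\le s\le t,
\]
is well defined and ends at $Y_t=\theta Z_t$.

Let $\varphi(y):=\log(2\cosh y)\ge|y|$. For $\varsigma=\pm1$, the function $1-\varsigma\varphi'$ takes values in $(0,2)$, dominates $\varphi''/2$, and decreases in the direction $\varsigma$. Taylor's formula at orders one and two gives
\[
\varphi(y+x)-\varphi(y)-x\varphi'(y)\le\bigl(1-\varsigma\varphi'(y)\bigr)\bigl(|x|\wedge x^2\bigr)\qquad\text{if }\varsigma x\ge0 .
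\]
The jumps of $Y$ have the sign of $Z$. By It\^o's formula and \eqref{eq:activity}, the drift of $\varphi(Y_s)$ is thus at most
\[
\varphi'(Y)(gZ+\psi b)+\bigl(1-\sgn(Z)\varphi'(Y)\bigr)\bigl(g|Z|+c(1+|Z|)\bigr)\le(g+C_\mu\psi)|Z|+2c(1+|Z|),
\]
where $g$ and $\psi$ are evaluated at $t-s$. Localisation and Fatou's lemma give, for a.e.\ $t$,
\[
\theta\,\E|Z_t|\le\log2+\int_0^t(g+C_\mu\psi)(t-s)\,\E|Z_s|\,\ud s+2c\int_0^t(1+\E|Z_s|)\,\ud s .
\]
We take Laplace transforms and use $\theta-\widehat g=\widehat\psi/\widehat K$ and \eqref{eq:r}. This gives
\[
\widehat\psi(r)\,\|Z\|_1\le\log2+2c\,(1+\|Z\|_1).
\]
The right-hand side does not depend on $\theta$, while $\widehat\psi(r)\to\infty$ as $\theta\to\infty$ by Lemma~\ref{lem:lower}.
\end{proof}

\section{Strong existence and non-negative approximations}\label{sec:exist}
In this section only Assumptions~\ref{ass:coef} and~\ref{ass:kernel} are in force. In view of Section~\ref{sec:levy}, we allow a general \emph{input} $\Lambda$, which is a deterministic signed measure on $\R_+$ of locally finite variation, and consider
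\begin{equation}\label{eq:input}
X=K*\bigl(\Lambda+\ud H(X)\bigr).
\end{equation}
Equation~\eqref{eq:SVE} is the case $\Lambda=X_0R$.

Let $\sigma_n$ and $\eta_n(\cdot,u)$ be the piecewise linear interpolations of $\sigma$ and $\eta(\cdot,u)$ on the grid $n^{-1}\mathbb Z$. They are Lipschitz with constants $C_n$ and $C_nf(u)$, the function $\eta_n$ is non-decreasing, and $|\sigma_n-\sigma|\le\eps_n$, $|\eta_n-\eta|\le\eps_nf$ with $\eps_n\to0$. Define $H^n$ as $H$, with $(\mu,\sigma_n,\eta_n)$ as coefficients. By Lemma~\ref{lem:linear}(i), the equation $X=K*(\Lambda+\ud H^n(X))$ has a unique solution $X^{n,\Lambda}$, adapted to the noise.

\begin{lem}\label{lem:nonneg}
Under Assumption~\ref{ass:bdry}, $\Lambda\ge0$ implies $X^{n,\Lambda}\ge0$.
\end{lem}
\begin{proof}
Using difference quotients between $X$ and $0$, we write $\ud H^n(X)=\mu(0)\,\ud t+X\,\ud W$, with $W$ as in Lemma~\ref{lem:linear}(ii). That lemma applies with $\ud V=\Lambda+\mu(0)\,\ud t$.
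\end{proof}

\begin{prop}\label{prop:limit}
Let $n_k\to\infty$, and let $\Lambda_k\to\Lambda$ vaguely on $\R_+$, with locally uniformly bounded variation. Put $X^k:=X^{n_k,\Lambda_k}$.
\begin{enumerate}
\item[(i)] The sequence $(X^k)$ is tight in $L^q_\loc$, and each limit law is the law of a solution of \eqref{eq:input} on some filtered space.
\item[(ii)] If pathwise uniqueness holds for \eqref{eq:input}, then $X^k$ converges in probability to a solution $X$, and $H^{n_k}(X^k)\to H(X)$ locally uniformly in probability. When all $X^k$ are non-negative, uniqueness among non-negative solutions suffices.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $T$ and discard the inputs after $T$. By the localisation of Appendix~\ref{app:aux}, which does not depend on $k$, we may assume that $f$ is bounded. The coefficients grow linearly, uniformly in $n$. For large $r$, \eqref{eq:BDG} therefore gives $\|X^k\|_q\le C+\frac12\|X^k\|_q$, and these norms are finite by construction. Put $\Sigma^k:=\overline\Lambda_k+H^{n_k}(X^k)$. For $G\in C_c^\infty(0,\infty)$ we have
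\[
X^k=G'*\Sigma^k+(K-G)*\ud\Sigma^k .
\]
The first term is bounded in probability in $C^1([0,T])$. The second has norm at most $C\|K-G\|_{L^q(0,T)}$ in $L^q(\Omega\times(0,T))$. Tightness follows.

Take two subsequences of $(X^k)$. After a further extraction, the pair converges stably to a pair $(X,X')$ on an extension of $\Omega$; see \cite{JM81}. The increments of the noise after time $t$ are independent of the noise and the $X^k$ up to time $t$. This property passes to the limit, so $B$ and $N$ remain a Brownian motion and a Poisson random measure in the filtration generated by $(B,N,X,X')$.

For $x\in L^q_\loc$, let $\Pi_jx$ be the step function whose value on $(i/j,(i+1)/j]$ is the mean of $x$ over the preceding interval, and $0$ for $i=0$. Let $H^{[j]}(x)$ be $H(\Pi_jx)$ without the integral over $\{f\le1/j\}$. It is defined pathwise and is continuous in $x$. By stable convergence, $(X^k,H^{[j]}(X^k))\to(X,H^{[j]}(X))$ in law along the first subsequence. Now $\Pi_jx\to x$ uniformly on compact subsets of $L^q_\loc$. Hence tightness, Assumption~\ref{ass:coef} and \eqref{eq:f} imply that
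\[
H^{[j]}(X^k)-H^{n_k}(X^k)\to0\qquad\text{and}\qquad H^{[j]}(X)-H(X)\to0
\]
locally uniformly in probability as $j,k\to\infty$. Thus $(X^k,H^{n_k}(X^k))\to(X,H(X))$ in law. The identity $\int_0^tX^k_s\,\ud s=K*\Sigma^k(t)$ passes to the limit, so $X$ solves \eqref{eq:input}. The same holds for $X'$. This proves (i).

Under the hypothesis of (ii), $X=X'$. So every pair of subsequences has a further subsequence whose limit law is carried by the diagonal. This implies convergence in probability \cite[Lemma 1.1]{GK96}. The stochastic integrals then converge by Assumption~\ref{ass:coef}, and the limit is a solution.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:holder} and~\ref{thm:test}]
Propositions~\ref{prop:holder} and~\ref{prop:test} give pathwise uniqueness. Proposition~\ref{prop:limit}(ii) with $\Lambda_k=X_0R$ gives a solution adapted to the noise. Its non-negativity follows from Lemma~\ref{lem:nonneg}.
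\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Compose the coefficients with the projection on $[-m,m]$. Theorem~\ref{thm:holder} with $a=1$ gives a solution $X^m\ge0$. It has a c\`adl\`ag version, because $K*\ud H=K(0)H+\ud K*H$, where $\ud K$ is the Stieltjes measure of $K$ on $(0,\infty)$. The proof of Proposition~\ref{prop:holder} uses only \eqref{eq:bvh} and integrability, and these survive further stopping. So two c\`adl\`ag solutions, for coefficients that agree on $[-m,m]$, coincide up to and including their exit time from this interval. This proves uniqueness and shows that the $X^m$ are consistent.

It remains to exclude explosion. We have $\ell_0=1/K(0)>0$, and
\[
S:=R*X^m=X_0\overline R+H(X^m)\ge\ell_0X^m ,
\]
with $H$ built from the truncated coefficients. Hence $S$ is a non-negative semimartingale with drift at most $X_0\ell+C(1+S/\ell_0)$. Optional stopping and Gronwall's lemma give $\PP(\sup_{t\le T}X^m_t>m)\le C_T/m$.
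\end{proof}

\section{Applications: L\'evy-driven equations and optimality}\label{sec:levy}
Let $L$ be the compensated $\alpha$-stable process with L\'evy measure $u^{-1-\alpha}\,\ud u$ on $(0,\infty)$, so that $\E e^{-xL_1}=\exp(c_\alpha x^\alpha)$ for $x\ge0$, with $c_\alpha>0$. In Theorem~\ref{thm:power} we also allow $\alpha=2$, in which case $L$ stands for $B$. Power functions are extended by zero to $x<0$.

\begin{thm}\label{thm:power}
Let $\alpha\in(1,2]$, $1-1/\alpha<a\le1$ and $\beta\in(0,1]$. The equation
\begin{equation}\label{eq:power}
X_t=\int_0^t\frac{(t-s)^{a-1}}{\Gamma(a)}\bigl(\ud s+X_s^\beta\,\ud L_s\bigr)
\end{equation}
has a pathwise unique, non-negative strong solution if $\beta\ge\frac{\alpha-1}{\alpha a}$. Otherwise, pathwise uniqueness fails among non-negative solutions.
\end{thm}

\begin{thm}\label{thm:CIR}
In \eqref{eq:CIR}, let $\kappa\in\R$ and $X_0,\mu_0,\sigma_0,\eta_0\ge0$, with $X_0+\mu_0>0$ and $\sigma_0+\eta_0>0$. Put $p=2$ if $\sigma_0>0$ and $p=\alpha$ otherwise. Let $K$ be completely monotone and satisfy Assumption~\ref{ass:kernel} and \eqref{eq:RH}. If $\cI_p(K)=\infty$, there is a pathwise unique, non-negative strong solution. If $\cI_p(K)<\infty$, pathwise uniqueness fails among non-negative solutions.
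\end{thm}

\begin{cor}
Let the parameters be as in Theorem~\ref{thm:CIR}.
\begin{enumerate}
\item[(i)] For $K(t)=t^{a-1}/\Gamma(a)$ with $1-1/p<a\le1$, pathwise uniqueness holds if and only if $a\ge p-1$.
\item[(ii)] For $\sigma_0>0$ and $K(t)=\log^c(1+1/t)$ with $c>0$, it holds if and only if $c\le1$.
\end{enumerate}
\end{cor}
\begin{proof}
In (i), $R=\delta_0$ if $a=1$, and $R(\ud t)=t^{-a}\ud t/\Gamma(1-a)$ otherwise. In (ii), $K$ is a positive power of a Stieltjes function, so it is completely monotone. By \eqref{eq:KR}, $\overline R(t)\asymp\log^{-c}(1/t)$ near zero. The first term in \eqref{eq:I} is therefore integrable exactly for $c>1$. In that case, $\ell(t)\log^{c'}(1/t)$ is integrable near zero for $1<c'<c$, by integration by parts. The second term is then integrable by the Cauchy--Schwarz inequality.
\end{proof}

The positive statements in Theorems~\ref{thm:power} and~\ref{thm:CIR} are special cases of Theorems~\ref{thm:holder} and~\ref{thm:test}. The rest of the section proves the negative ones. Let $M(X)$ be the local martingale part of $H(X)$, either for \eqref{eq:power} with $\beta<1$ or for \eqref{eq:CIR}. For $\lambda\ge0$ and $\Lambda\ge0$, consider
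\begin{equation}\label{eq:gen}
X=K*\bigl(\Lambda+\lambda X\,\ud t+\ud M(X)\bigr).
\end{equation}
The \emph{mass} of a non-negative solution is the c\`adl\`ag version of $R*X$, namely
\[
S_t:=\overline\Lambda(t)+\lambda\int_0^tX_s\,\ud s+M_t(X)\ge0 .
\]
A \emph{cluster of size $m>0$} is a non-negative solution with $\lambda=0$ and $\Lambda=m\delta_0$. Its \emph{lifetime} is
\[
\tau:=\inf\{t\ge0:S_t<t\}.
\]
We use the same words for the Lipschitz approximations of Section~\ref{sec:exist}.

\begin{lem}\label{lem:moment}
There is $\varrho>1$ such that $\E\bigl[\int_0^TX_t^\varrho\,\ud t+\sup_{t\le T}|M_t|^\varrho\bigr]\le C$ for all non-negative solutions of \eqref{eq:gen} and of its Lipschitz approximations. The constant depends on the input only through a bound on $\overline\Lambda(T)$, and it does not depend on $n$.
\end{lem}
\begin{proof}
Without jumps, take $\varrho=2$. With jumps, let $\beta<1$ be the exponent of the jump coefficient, and choose $1<\varrho<\alpha<q'\le q$ with $q'\beta\le\varrho$. Apply \eqref{eq:BDG} with exponent $2$ to the Brownian part, $q'$ to the jumps of $L$ of size at most $1$, and $\varrho$ to the other jumps. In each case the integrand on the right is at most $C(1+X^\varrho)$. Discard the input after $T$, and kill $X$ when $\int X^\varrho$ reaches a given level. For large $r$ we obtain $\|X\|_\varrho^\varrho\le C+\frac12\|X\|_\varrho^\varrho$. Letting the level grow bounds the first term. The Burkholder--Davis--Gundy inequality, with the same splitting, bounds the second.
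\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $\lambda=0$ or $\ell(0+)=\infty$, and that the following hold.
\begin{enumerate}
\item[(a)] There is $\omega\in L^1(0,1)$ such that $\PP(\tau\ge t)\le m\,\omega(t)$ for all $t\in(0,1]$, all $m>0$ and all clusters of size $m$.
\item[(b)] For each non-negative solution of \eqref{eq:gen}, there is $s\ge0$ such that $\essinf S_s=0$ and $\Lambda$ has a density between two constants $0<c_0\le C_0$ on $[s,s+1]$.
\end{enumerate}
Then pathwise uniqueness fails among non-negative solutions of \eqref{eq:gen}.
\end{prop}
\begin{proof}
Suppose that it holds. Let $X$ be the solution given by Proposition~\ref{prop:limit}, and take $s,c_0,C_0$ from (b). Fix an integer $d>8(1+C_0)/c_0$. Then fix $\delta\in(0,1)$ so small that
\[
\ell(2\delta)\ge2\lambda,\qquad\int_0^\delta\omega<\eps:=\frac1{2(1+c_0d)} .
\]
Put $T:=s+\delta$ and $F:=\{S_s<\delta\}\in\cF_s$, so that $\PP(F)>0$. Since $\lambda\int_s^TX_t\,\ud t\le S_T/2$ and $M(X)$ is a martingale,
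\begin{equation}\label{eq:upper}
\E[\ind_FS_T]\le2(1+C_0)\,\delta\,\PP(F).
\end{equation}

\emph{Step 1: $d$ interleaved approximations.} For $k\ge1$ set
\[
m:=c_0\delta/k,\qquad\Delta:=\delta/(dk),\qquad t_j:=s+j\Delta\quad(0\le j<dk).
\]
Let $\tau^n$ be the lifetime of the cluster of size $m$ for the $n$-th Lipschitz approximation. For a cluster $Y$, the event $\{\tau\ge t\}$ means that $R*Y(w)\ge w$ for a.e.\ $w<t$. This condition is closed in $L^q_\loc$. By Proposition~\ref{prop:limit}(i) and (a), $\limsup_n\PP(\tau^n\ge t)\le m\,\omega(t)$. By Fatou's lemma, we can choose $n_k\ge k$ with
\begin{equation}\label{eq:life}
\E[\tau^{n_k}\wedge\delta]\le\eps m .
\end{equation}
For $0\le i<d$, let $X^{k,i}$ solve the $n_k$-th approximation of \eqref{eq:gen} with the non-negative input
\[
\Lambda^{k,i}:=\Lambda-c_0\ind_{[s,T]}\,\ud t+m\sum_{j\equiv i\ (\mathrm{mod}\ d)}\delta_{t_j},
\]
and let $S^{k,i}$ be its mass. For each $i$, these inputs converge vaguely to $\Lambda$ and give the same mass as $\Lambda$ to $[0,T]$. By Proposition~\ref{prop:limit}(ii) and Lemma~\ref{lem:moment},
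\begin{equation}\label{eq:max}
\max_{0\le i<d}S^{k,i}_T\longrightarrow S_T\quad\text{in }L^1(\PP)\text{ as }k\to\infty .
\end{equation}

\emph{Step 2: a lower bound for the maximum.} Fix $k$. Let $Y^j$ solve the $n_k$-th approximation with $\lambda=0$ and input $m\delta_{t_j}$, for the same noise. It is a cluster started at time $t_j$ and depends only on the increments of the noise after $t_j$. Let $S^j$ be its mass. Let $\tau_j$ be its lifetime, counted from $t_j$, which has the law of $\tau^{n_k}$. For $j\equiv i$, the difference $X^{k,i}-Y^j$ solves a linear equation as in Lemma~\ref{lem:linear}(ii), with $\ud V=\Lambda^{k,i}-m\delta_{t_j}+\lambda Y^j\,\ud t\ge0$. Hence $Y^j\le X^{k,i}$ and $S^j_T\le S^{k,i}_T$.

Consider the events
\[
E_j:=\{t_l+\tau_l\le t_j\text{ for all }l<j\}\in\cF_{t_j},\qquad G_j:=\{t_j+\tau_j>T\}.
\]
The events $E_j\cap G_j$ are pairwise disjoint. The event $E_j$ is independent of $\cF_s$, and \eqref{eq:life} gives
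\[
\PP(E_j^c)\le\sum_{l=1}^j\PP(\tau^{n_k}>l\Delta)\le\frac{\eps m}\Delta=\eps c_0d\le\frac12 .
\]
From time $t_j$ on, $S^j$ is a martingale started at $m$. By right continuity, its value at $t_j+\tau_j$ is at most $\tau_j$. Optional stopping gives
\[
\E[S^j_T\ind_{G_j}]\ge m-\E[\tau_j\wedge\delta]\ge m/2 .
\]
Since $S^j_T\ind_{G_j}$ is independent of $\cF_{t_j}$, we conclude that
\[
\E\Bigl[\ind_F\max_iS^{k,i}_T\Bigr]\ge\sum_{j<dk}\PP(F\cap E_j)\,\E[S^j_T\ind_{G_j}]\ge\frac{dkm}4\,\PP(F)=\frac{c_0d}4\,\delta\,\PP(F).
\]
By \eqref{eq:max} and the choice of $d$, this contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Suppose that $\vartheta:=\alpha-1-\alpha a\beta>0$. Here $\lambda=0$ and $\Lambda=\ud t$, so (b) holds with $s=0$. To check (a), let $Y$ be a cluster of size $m$, with mass $S$. Fix $t\le1$ and put
\[
\eps:=(q-1)\vartheta/4,\qquad y:=t^{1-\eps},\qquad z:=t^a/4,\qquad\zeta:=\inf\{s:S_s\ge y\}.
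\]
We show that $\PP(\tau\ge t)\le Cm/y$, which gives (a). We may assume that $m<y$. Since $S$ is a non-negative local martingale, $\PP(\zeta<\infty)\le m/y$. The process $e^{-S/y}\le1$ has drift $c_\alpha y^{-\alpha}e^{-S/y}Y^{\alpha\beta}$, where $c_2=1/2$. Hence
\begin{equation}\label{eq:clock}
\E\int_0^\zeta Y_s^{\alpha\beta}\,\ud s\le Cy^\alpha(1-e^{-m/y})\le Cmy^{\alpha-1}.
\end{equation}
Before $\zeta$, the process $S$ has no jump larger than $y$. Removing the compensated sum of such jumps from $S$ can therefore only increase $Y=K*\ud S$ on $[0,\zeta)$. For the remaining martingale, the integrand on the right of \eqref{eq:BDG} with $\varrho=q$ is $Cy^{q-\alpha}Y^{\alpha\beta}$. With \eqref{eq:clock}, this gives
\begin{equation}\label{eq:Lq}
\E\int_0^{t\wedge\zeta}Y_s^q\,\ud s\le C\bigl(m^q+my^{q-1}\bigr)\int_0^tK^q\le Cmy^{q-1}t^{1-q(1-a)} .
\end{equation}

On $\{\tau\ge t\}$ we have $\int_0^tY_s\,\ud s=K*S(t)\ge t^{1+a}/\Gamma(2+a)\ge2tz$, so $\int_0^t(Y_s/z)\ind_{\{Y_s>z\}}\,\ud s\ge t$. For $D\ge1$ we have $x\ind_{\{x>1\}}\le Dx^{\alpha\beta}+D^{1-q}x^q$. Markov's inequality, \eqref{eq:clock} and \eqref{eq:Lq} yield
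\[
\PP(\tau\wedge\zeta\ge t)\le\frac{Cm}t\bigl(Dt^{\vartheta-\eps}+D^{1-q}t^{-\eps}\bigr).
\]
For $D=t^{-\vartheta/2}$, the right-hand side is at most $Cmt^{\eps-1}=Cm/y$.
\end{proof}

For \eqref{eq:CIR} we need a finer estimate. It comes from a one-sided form of the affine transform formula of \cite{AJLP19}. Choose $c>0$ with
\[
\Psi(x):=\tfrac12\sigma_0^2x^2+c_\alpha\eta_0^\alpha x^\alpha\ge2cx^p,\qquad x\ge0 .
\]
For $\theta>0$, Lemma~\ref{lem:ric} with $\nu=\theta R$ gives a solution $0\le\phi_\theta\le\theta$ of
\begin{equation}\label{eq:phi}
\phi_\theta=\theta-K*(c\phi_\theta^p).
\end{equation}

\begin{lem}\label{lem:laplace}
Let $X$ be a non-negative solution of \eqref{eq:gen} with the noise of \eqref{eq:CIR}, and put $\theta_*:=(\lambda/c)^{1/(p-1)}$. For a.e.\ $t$,
\[
\E\exp\bigl(-(\theta+\theta_*)S_t\bigr)\ge\exp\bigl(-(\phi_\theta+\theta_*)*\Lambda(t)\bigr).
\]
\end{lem}
\begin{proof}
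Put $\phi:=\phi_\theta+\theta_*$ and $g:=c\phi_\theta^p$. Then $\phi+K*g=\theta+\theta_*$, so
\begin{equation}\label{eq:dual}
(\theta+\theta_*)\Sigma=\phi*\ud\Sigma+g*Y\qquad\text{whenever }\Sigma=R*Y .
\end{equation}
For $s\le t$, define
\[
V_s:=\phi*\Lambda(t)+\int_0^s\phi(t-w)\bigl(\lambda X_w\,\ud w+\ud M_w\bigr)+\int_0^sg(t-w)X_w\,\ud w .
\]
By \eqref{eq:dual}, $V_t=(\theta+\theta_*)S_t$ for a.e.\ $t$. The drift of $e^{-V}$ is $e^{-V}X(\Psi(\phi)-\lambda\phi-g)$. It is non-negative, because $\lambda\phi$ and $g$ are both at most $c\phi^p$. It remains to show that $V\ge0$, for then $e^{-V}$ is a true submartingale.

Fix a rational $s$, and let $Y:=X\ind_{[0,s]}$ and $\Sigma:=R*Y$. Before $s$, we have $\Sigma=S$. After $s$, the function $\Sigma$ is non-increasing and at most $S$, hence at most $S_s$. So $S_{\cdot\wedge s}-\Sigma$ is non-decreasing, and for a.e.\ $t>s$,
\[
V_s\ge\phi*\ud S_{\cdot\wedge s}(t)+g*Y(t)\ge\phi*\ud\Sigma(t)+g*Y(t)=(\theta+\theta_*)\Sigma_t\ge0 .
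\]
Right continuity in $s$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CIR}]
Let $\cI_p(K)<\infty$; we do not use \eqref{eq:RH}. Then $\ell_0=0$, and $K*\ell=1$ forces $\ell(0+)=\infty$. The input $\Lambda:=(X_0\ell+\mu_0)\,\ud t$ has a continuous positive density on $(0,\infty)$. If $\kappa\le0$, then \eqref{eq:CIR} is \eqref{eq:gen} with $\lambda=-\kappa$. If $\kappa>0$, it is \eqref{eq:gen} with $\lambda=0$ and kernel $K_\kappa\le K$. This kernel is completely monotone \cite[Theorem 5.3.1]{GLS90} and has resolvent $R+\kappa\,\ud t$, so $\cI_p(K_\kappa)<\infty$. In both cases it suffices to check (a) and (b).

For a cluster, apply Lemma~\ref{lem:laplace} with $\theta=1/t$ and $\theta_*=0$. For a.e.\ $s\in(t/2,t)$,
\[
(1-e^{-1/2})\,\PP(\tau\ge t)\le\E\bigl[1-e^{-S_s/t}\bigr]\le m\,\phi_{1/t}(s).
\]
So (a) follows from Lemma~\ref{lem:upper}.

For a solution of \eqref{eq:gen}, Lemma~\ref{lem:laplace} gives
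\[
\essinf S_s\le\frac{(\phi_\theta+\theta_*)*\Lambda(s)}{\theta+\theta_*}
\]
for a.e.\ $s$ and all integers $\theta$. Convolving \eqref{eq:phi} with $R$, we get $c\int_0^T\phi_\theta^p\le\theta\overline R(T)$. Hence the right-hand side tends to zero in $L^1_\loc$ as $\theta\to\infty$, and (b) holds for a.e.\ $s>0$.
\end{proof}

\appendix

\section{Auxiliary results}\label{app:aux}
Let Assumption~\ref{ass:kernel} and \eqref{eq:index} hold. Let $\ud M=v\,\ud B+\int_Uh\,\ud\tN$, with predictable integrands. Let $\varrho\in[1,2]$, and suppose that $v=0$ unless $\varrho=2$. The Burkholder--Davis--Gundy inequality at each fixed time and Fubini's theorem give, for a deterministic kernel $G$,
\begin{equation}\label{eq:BDG}
\|G*\ud M\|_\varrho^\varrho\le C_\varrho\int_0^\infty e^{-rt}|G(t)|^\varrho\,\ud t\;\;\E\int_0^\infty e^{-rt}\Bigl(v_t^2+\int_U|h_t|^\varrho\,\ud\pi\Bigr)\ud t .
\end{equation}
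Terms of finite variation are estimated by Young's convolution inequality.

We often use the following \emph{localisation}. The first atom of $N$ in $\{f>n\}$ occurs at a time that tends to infinity with $n$. Before that time, the set $\{f>n\}$ contributes only through its compensator, which we move into the drift. We may then assume that $f$ is bounded, so that $\int f^q\,\ud\pi<\infty$ by \eqref{eq:f}.

Suppose that $|v|\le Y$ and $|h|\le Yf$, where $Y$ has paths in $L^q_\loc$, and that $v=0$ if $q<2$. Let $H$ be the sum of $M$ and an adapted process of finite variation, with the convention $H_{0-}=0$. For $G\in L^q_\loc$, localisation, stopping and \eqref{eq:BDG} show that $G*\ud H(t)$ exists for a.e.\ $t$ and has paths in $L^q_\loc$. By the stochastic Fubini theorem, it is the derivative of $G*H$. In particular it has a predictable version, and convolutions with deterministic kernels are associative.

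\begin{lem}\label{lem:kernel}
\textup{(i)} For $\lambda>0$, the solution of $K_\lambda+\lambda K*K_\lambda=K$ satisfies $0\le K_\lambda\le K$, $\lambda\int_0^\infty K_\lambda\le1$ and $1/\widehat K_\lambda=\lambda+1/\widehat K$.

\textup{(ii)} The kernel $K$ is a limit in $L^q_\loc$ of kernels whose resolvents are as in Assumption~\ref{ass:kernel}, with $\ell_0>0$ and $\ell$ bounded.
\end{lem}
\begin{proof}
Since $\ell$ and $K$ are non-increasing, $1/\widehat K(r)=r\widehat R(r)$ and $r\widehat K(r)$ are Bernstein functions. For any Bernstein function $g$, the function $1/(1+g)$ is the Laplace transform of a subprobability measure \cite[Chapter 3]{SSV12}. Taking $g=1/(\lambda\widehat K)$ proves (i).

Taking $g(r)=\eps r\widehat K(r)$ gives subprobability measures $\nu_\eps$ that tend weakly to $\delta_0$. The kernels $K^\eps:=K*\nu_\eps$ tend to $K$ in $L^q_\loc$ and have resolvent $R+\eps\delta_0$. That is, $(\ell_0+\eps)K^\eps+\ell*K^\eps=1$. The solution of this equation of the second kind depends continuously, in $L^\infty_\loc$, on $\ell\in L^1_\loc$. So we may also replace $\ell$ by $\ell\wedge n$.
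\end{proof}

\begin{lem}\label{lem:linear}
Let $V$ be an adapted c\`adl\`ag process of finite variation. Brownian terms are assumed to vanish if $q<2$.
\begin{enumerate}
\item[(i)] Let $\mu,\sigma,\eta$ be predictable random coefficients whose Lipschitz constants and values at $x=0$ are bounded by $C$, $C$ and $Cf(u)$. Then $P=K*(\ud V+\ud H(P))$ has a unique solution with paths in $L^q_\loc$.
\item[(ii)] Let $\ud W=c^0\,\ud t+c^1\,\ud B+\int_Uc^2\,\ud\tN$, with predictable integrands such that $|c^0|+|c^1|\le C$ and $0\le c^2\le Cf$. If $\ud V\ge0$, the solution of $P=K*(\ud V+P\,\ud W)$ is non-negative.
\item[(iii)] Let $W$ be as in \textup{(ii)}, with $c^0=0$ and with $c^2=0$ on $\{f>1\}$. For any $V$ and all $\lambda>0$, $r\ge1$, the solution of $P=K_\lambda*(\ud V+P\,\ud W)$ satisfies
\[
\|P\|_1\le\widehat K_\lambda(r)\,\E\int_{[0,\infty)}e^{-rt}|\ud V_t| .
\]
\end{enumerate}
\end{lem}
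\begin{proof}
(i) We localise, and we freeze $V$ just before its variation exceeds a given level. For large $r$, the right-hand side is then a contraction for $\|\cdot\|_q$, by \eqref{eq:BDG}. Given two solutions, switch the coefficients off when $\int|P|^q$ reaches a given level for one of them. The resulting processes have finite norm and solve the same equation, so they coincide. This proves uniqueness, and the localised solutions patch together.

(ii) We localise in the same way and work on a finite horizon. The fixed point in (i) depends continuously on $K\in L^q_\loc$. By Lemma~\ref{lem:kernel}(ii), we may thus assume that $\ell_0>0$ and that $\ell$ is bounded. Convolving the equation with $R$ gives $\ell_0P+\ell*P=V+\int P\,\ud W$. With the finite non-negative measure $\Pi:=-\ud\ell$ on $(0,\infty)$, the c\`adl\`ag version of $P$ satisfies
\[
\ell_0\,\ud P=\ud V+(\Pi*P)\,\ud t+P_-\bigl(\ud W-\ell(0+)\,\ud t\bigr).
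\]
The stochastic exponential $\mathcal E$ of $(W_t-\ell(0+)t)/\ell_0$ is positive, because $W$ has no negative jumps. Variation of constants gives
\[
P_t=\frac1{\ell_0}\int_{[0,t]}\frac{\mathcal E_t}{\mathcal E_s}\bigl(\ud V_s+(\Pi*P)_s\,\ud s\bigr).
\]
Pathwise, this is a linear Volterra equation whose kernel and forcing term are non-negative and locally bounded. Its Neumann series shows that $P\ge0$.

(iii) The equation is equivalent to $P=K*(\ud V+P(\ud W-\lambda\,\ud t))$. By linearity, uniqueness and the Jordan decomposition, we may assume that $\ud V\ge0$. Then $P\ge0$ by (ii). If $V$ is bounded, then $P\in L^q(\Omega\times(0,T))$ for all $T$. Hence $K_\lambda*(P\,\ud W)(t)$ has mean zero for a.e.\ $t$, and the claim holds with equality. In general, we apply this to $V\wedge n$ and use Fatou's lemma.
\end{proof}

\section{On the Riccati--Volterra equation}\label{app:ric}
Let Assumption~\ref{ass:kernel} hold and fix $c>0$. We write
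\[
A(t):=\bigl(\overline R(t)/t\bigr)^{1/(p-1)}
\]
for the first integrand in \eqref{eq:I}.

\begin{lem}\label{lem:ric}
For each locally finite measure $\nu\ge0$, the equation $\psi=K*(\nu-c\psi^p)$ has a solution with $0\le\psi\le K*\nu$, and this solution increases with $\nu$. If $K$ is completely monotone, the solution $\psi_\theta$ for $\nu=\theta\delta_0$ is non-increasing in time.
\end{lem}
\begin{proof}
First replace $cx^p$ by $g_n(x):=cp\int_0^x(y\wedge n)^{p-1}\,\ud y$. For $\lambda\ge\sup g_n'$, the equation reads
\[
\psi=K_\lambda*\bigl(\nu+\lambda\psi-g_n(\psi)\bigr).
\]
The right-hand side is an order preserving contraction on the non-negative functions of $L^1((0,T),e^{-t}\ud t)$. Its fixed point increases with $\nu$, decreases with $n$, and is bounded by $K*\nu\in L^p_\loc$. We let $n\to\infty$ by dominated convergence.

It suffices to prove the last claim for $g=g_n$. The solution then depends continuously on $K\in L^1_\loc$, so we may replace $K$ by $K(\cdot+\eps)$. Then $\ell_0>0$, the function $\ell$ is smooth on $\R_+$ and completely monotone, and $\psi\ge\theta K_\lambda>0$ is of class $C^2$. Differentiating $R*\psi=\theta-\int_0^\cdot g(\psi)$, we find that $y:=-\psi'$ satisfies
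\begin{equation}\label{eq:y}
\ell_0y+\ell*y=\psi(0)\ell+g(\psi).
\end{equation}
In particular $y(0)>0$. Suppose that $y$ has a first zero $t$. By \eqref{eq:y}, $\ell*y(t)>\psi(0)\ell(t)$. Since $\int_0^ty<\psi(0)$, the function $\ell$ is not constant, so $k:=-\ell'(t)/\ell(t)>0$. By log-convexity, $-\ell'\ge k\ell$ on $[0,t]$. Differentiating \eqref{eq:y} at $t$ gives
\[
\ell_0y'(t)=-\ell'*y(t)+\psi(0)\ell'(t)\ge k\bigl(\ell*y(t)-\psi(0)\ell(t)\bigr)>0 ,
\]
which is impossible at a first zero.
\end{proof}

\begin{lem}\label{lem:lower}
Let $K$ be completely monotone and satisfy \eqref{eq:RH}. If $\cI_p(K)=\infty$, then $\int_0^1\psi_\theta\to\infty$ as $\theta\to\infty$.
\end{lem}
\begin{proof}
Suppose not. Then the increasing limit $\psi$ of the $\psi_\theta$ is non-increasing and locally integrable. Put $J:=\overline\psi$, $Q:=R*\psi$ and $Q_\theta:=R*\psi_\theta=\theta-c\int_0^\cdot\psi_\theta^p$. We have
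\begin{equation}\label{eq:Q}
Q(s)-Q(t)=c\int_s^t\psi^p,\qquad0<s<t .
\end{equation}
Here and below, relations hold for almost all times. We show that both terms in \eqref{eq:I} are integrable.

\emph{The first term.} Since $\psi_\theta$ is non-increasing, $Q_\theta\ge\overline R\psi_\theta$. So $-Q_\theta'\le c(Q_\theta/\overline R)^p$. We integrate this inequality and let $\theta\to\infty$. With \eqref{eq:KR}, Hardy's inequality and \eqref{eq:RH}, we get for $t\le1$
\[
Q(t)^{1-p}\le C\int_0^t\overline R^{-p}\le C\int_0^tK^p\le Ct\,\overline R(t)^{-p},\qquad\text{that is,}\qquad tA(t)^p\le CQ(t).
\]
On the other hand, $tQ(t)\le\int_0^tQ\le\overline R(t)J(t)$, so $Q\le A^{p-1}J$. Together these give $tA(t)\le CJ(t)$ and $t^{p-1}Q(t)\le CJ(t)^p$. By \eqref{eq:Q},
\begin{equation}\label{eq:A}
\int_0^tA\le C\int_0^t\Bigl(\frac{Q(s)}s\Bigr)^{1/p}\ud s\le Ct^{1-1/p}Q(t)^{1/p}+C\int_0^t\Bigl(\frac1s\int_s^t\psi^p\Bigr)^{1/p}\ud s\le CJ(t).
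\end{equation}
In the last step we used that the final integral is at most $\frac p{p-1}\int_0^t\psi$. This is clear for $\psi=\ind_{[0,w]}$, and it follows for non-increasing $\psi$ by the layer cake formula and Minkowski's inequality.

\emph{The second term.} Since $\psi$ is non-increasing and $\ell$ is convex,
\[
ct\psi(t)^p\ge Q(t)-Q(2t)\ge\bigl(\ell(t)-\ell(2t)\bigr)J(t)-\overline R(t)\psi(t).
\]
Put $F:=\psi+A$. By \eqref{eq:A}, $\overline F\le CJ$ on $(0,1]$, and therefore
\[
\Bigl(\frac{\ell(t)-\ell(2t)}t\Bigr)^{1/p}\le CF(t)\,\overline F(t)^{-1/p}.
\]
The right-hand side is integrable on $(0,1)$. Hence, uniformly in $\eps\in(0,1)$,
\[
\int_\eps^1\Bigl(\frac{\ell(t)}t\Bigr)^{1/p}\ud t\le C+\int_\eps^1\Bigl(\frac{\ell(2t)}t\Bigr)^{1/p}\ud t\le C+2^{1/p-1}\int_\eps^1\Bigl(\frac{\ell(t)}t\Bigr)^{1/p}\ud t .
\]
Since $2^{1/p-1}<1$, the second term is integrable too.
\end{proof}

The last lemma uses the test function method for equations with absorption; see, e.g., \cite{BP84}.

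\begin{lem}\label{lem:upper}
If $\cI_p(K)<\infty$, there is $\omega\in L^1(0,1)$ such that the solutions of \eqref{eq:phi} satisfy $\essinf_{(t/2,t)}\phi_{1/t}\le\omega(t)$ for $0<t\le1$.
\end{lem}
\begin{proof}
Here $\ell_0=0$. Fix $t$, and put $\phi:=\phi_{1/t}$ and $\ell^\#(t):=t^{-2}\int_0^tw\,\ell(w)\,\ud w$. Let $\chi$ be a $(4/t)$-Lipschitz function with $\ind_{[t/2,3t/4]}\le\chi\le\ind_{[t/4,t]}$, and let $\xi:=\chi^{1/(p-1)}$. Since $p\le2$, the function $\xi$ is $(C/t)$-Lipschitz. Since $(\xi^p)'=\frac p{p-1}\xi\chi'$, we get
\[
|(\xi^p)'(s+w)|\le\frac Ct\Bigl(\xi(s)+\frac wt\Bigr)\ind_{\{s\le t,\,w\le t\}},\qquad s,w\ge0 .
\]
We multiply the identity $\ell*\phi+c\int_0^\cdot\phi^p=\overline R/t$ by $-(\xi^p)'$ and integrate. Using $\phi\le1/t$, we obtain
\begin{align*}
c\int(\phi\xi)^p&=\frac1t\int\ell\,\xi^p+\iint\phi(s)\,(\xi^p)'(s+w)\,\ell(w)\,\ud w\,\ud s\\
&\le C\ell^\#(t)+CA(t)^{p-1}\int_0^t\phi\xi .
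\end{align*}
By Young's inequality, $\int(\phi\xi)^p\le C(\ell^\#(t)+tA(t)^p)$. So the bound holds with
\[
\omega(t):=CA(t)+C\bigl(\ell^\#(t)/t\bigr)^{1/p}.
\]
Finally, $\ell^\#(t)\le2\sum_{j\ge1}4^{-j}\ell(2^{-j}t)$, and hence
\[
\int_0^1\Bigl(\frac{\ell^\#(t)}t\Bigr)^{1/p}\ud t\le C\sum_{j\ge1}2^{j(1-3/p)}\int_0^1\Bigl(\frac{\ell(t)}t\Bigr)^{1/p}\ud t<\infty .\qedhere
\]
\end{proof}

\end{document}
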